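\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Small simplicial models of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how few vertices a simplicial complex can have if it has the fundamental group or the homotopy type of a torus. We prove that the least number of vertices of a complex with fundamental group $\Z^3$ is exactly $10$. We also prove that a complex homotopy equivalent to the $3$-torus has at least $14$ vertices, so the covering type of the $3$-torus is $14$ or $15$. Bounds of this size were previously known only for triangulated manifolds. For the $d$-torus with $d\ge 4$ we obtain the lower bound $\binom{d+3}{2}$. As a consequence, a lattice-periodic coloring of three-dimensional space with one tile of each color per period, tiles of diameter less than $1$, and tiles of equal color more than $1$ apart needs at least $14$ colors, whatever the shapes of the tiles. No computer is used.\\
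keywords: covering type, minimal triangulation, torus, coloring of space\\
MSC Classification 05E45, 57Q15, 55M30, 05C15
\end{abstract}

\section{Introduction}\label{sec:intro}

How many vertices are needed to build a torus out of simplices? For the two-dimensional torus the answer is seven, and an optimal triangulation goes back to M\"obius. For the $d$-dimensional torus $T^d$, K\"uhnel and Lassmann \cite{KL84,KL88} constructed triangulations with $2^{d+1}-1$ vertices, and Lutz \cite{Lutz} conjectured that they are minimal. The case $d=3$ was settled very recently. First Lim \cite{Lim} excluded $13$ vertices, by passing to a nine-vertex model of the punctured $3$-torus. Then Lee, Lim and Nevo excluded $14$ vertices.

\begin{theorem}[K\"uhnel, Lassmann \cite{KL84}; Lee, Lim, Nevo \cite{LLN}]\label{thm:LLN}
The least number of vertices of a triangulation of $T^3$ is $15$.
\end{theorem}

The question changes if the complex is not required to be a manifold. The \emph{covering type} $\ct(M)$ of a compact polyhedron $M$, introduced by Karoubi and Weibel \cite{KW}, is the least number of vertices of a simplicial complex homotopy equivalent to $M$. It can be smaller than the size of a minimal triangulation. Indeed, Borghini and Minian \cite{BM} proved that the orientable surface of genus two has covering type $9$, although its triangulations need $10$ vertices. Hence Theorem~\ref{thm:LLN} gives only the upper bound $\ct(T^3)\le 15$. The standard lower bound comes from a cup product argument of Arnoux and Marin, and it equals $10$ for $d=3$.

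\begin{theorem}[Arnoux, Marin \cite{AM}; Govc, Marzantowicz, Pave\v{s}i\'c \cite{GMP}]\label{thm:AM}
For every $d\ge1$ we have $\ct(T^d)\ge\binom{d+2}{2}$.
\end{theorem}

One can ask for even less and prescribe only the fundamental group. Let $\kappa(G)$ be the least number of vertices of a connected simplicial complex with fundamental group $G$. Frick and Superdock \cite{FS} studied this parameter for free abelian groups and proved that $\kappa(\Z^d)=O(d)$ and $\kappa(\Z^d)=\Omega(d^{3/4})$. The first two values are $\kappa(\Z)=3$ and $\kappa(\Z^2)=7$. Deleting the four vertices of a tetrahedron from the K\"uhnel--Lassmann triangulation shows that $\kappa(\Z^3)\le 11$. A computer classification of the groups that occur on at most eight vertices was reported by Govc \cite{Govc}. To our knowledge, the value of $\kappa(\Z^3)$ has not been determined before.

Complexes that are not manifolds also arise in the Hadwiger--Nelson problem, which asks for colorings of space with no two points of the same color at distance $1$. The best known coloring of $\R^3$, due to Coulson \cite{Coulson} and to Radoi\v{c}i\'c and T\'oth \cite{RT}, is periodic and uses $15$ colors. Coulson showed that $15$ is optimal when the Voronoi cells of a lattice are colored by the cosets of a sublattice. If tiles of arbitrary shapes are allowed, their pattern of intersections is a general simplicial complex, and neither Coulson's bound nor Theorem~\ref{thm:LLN} applies.

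\subsection{Our approach}

Our argument has two steps. First, we find a small set of vertices that carries almost no one-dimensional cohomology, and we delete it. The remaining complex must carry several independent cup products. This step follows Arnoux and Marin \cite{AM}, but we delete two adjacent simplices where they delete one.

Second, we determine exactly how many vertices are needed to carry two or three independent products of one-dimensional classes. The answers are $9$ and $10$. Like Borghini and Minian \cite{BM}, we pass to a minimal subcomplex and use its Euler characteristic. We then view its $2$-cycles as a binary linear code and average their sizes, as in Plotkin's bound. For two products this is already enough. For three products on nine vertices the resulting inequality is tight, and we exclude the case of equality by a local count. These bounds are proved in Section~\ref{sec:lower}. They assume neither a manifold structure nor a particular homotopy type, which is what allows us to combine the two steps.

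In Section~\ref{sec:tori} we deduce that $\ct(T^3)\ge14$ and that $\ct(T^d)\ge\binom{d+3}{2}$ for $d\ge4$, and we apply this to colorings. In Section~\ref{sec:upper} we construct complexes with $9$ and $10$ vertices which show that the bounds of Section~\ref{sec:lower} are sharp. This gives $\kappa(\Z^3)=10$. We do not decide whether $\ct(T^3)$ equals $14$ or $15$.

\section{Preliminaries}\label{sec:prelim}

All complexes are finite simplicial complexes. Homology and cohomology have coefficients in $\Z_2$ unless stated otherwise, and $b_i$ denotes the $i$-th Betti number. A $j$-cycle is thus a set of $j$-simplices that contains every $(j-1)$-simplex an even number of times. For a set $W$ of vertices of $X$, we write $X[W]$ for the induced subcomplex. A class \emph{vanishes on $W$} if its restriction to $X[W]$ is zero.

\begin{definition}
A subspace $H\subseteq H^1(X)$ is \emph{alternating} if $x^2=0$ for all $x\in H$. Given such an $H$ and a subcomplex $Y\subseteq X$, let
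\begin{itemize}
\item $r(Y)$ be the dimension of the image of $H$ in $H^1(Y)$,
\item $s(Y)$ be the dimension of the subspace of $H^2(Y)$ spanned by the restrictions of the products $xy$ with $x,y\in H$.
\end{itemize}
A $2$-cycle is \emph{essential} if some product $xy$ with $x,y\in H$ is nonzero on it.
\end{definition}

For an alternating $H$, the cup product defines a ring homomorphism from the exterior algebra $\Lambda^*H$ to $H^*(X)$. In particular,
\begin{equation}\label{eq:rs}
s(Y)\le\binom{r(Y)}{2}.
\end{equation}
The number $s(Y)$ is also the rank of the evaluation pairing between $\Lambda^2H$ and the $2$-cycles of $Y$. Reductions of integral one-dimensional classes form an alternating subspace, since each of them is pulled back from the circle.

We will use the following standard fact.

\begin{lemma}\label{lem:split}
Let $W_1,\dots,W_m$ be a partition of the vertex set of $X$. If a class $u_i\in H^*(X)$ vanishes on $W_i$ for every $i$, then $u_1\cdots u_m=0$.
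\end{lemma}
\begin{proof}
Let $N_i$ be the union of the open stars of the vertices in $W_i$. The open sets $N_i$ cover $X$, and $N_i$ deformation retracts onto $X[W_i]$. Hence $u_i$ lifts to $H^*(X,N_i)$, and the product lifts to $H^*(X,N_1\cup\dots\cup N_m)=0$.
\end{proof}

\section{Lower bounds for two and three cup products}\label{sec:lower}

Throughout this section $H$ is an alternating subspace of $H^1(X)$. We begin with a single essential cycle, for which the count is the familiar one of Heawood.

\begin{lemma}\label{lem:cycle}
Every essential $2$-cycle contains an essential $2$-cycle with $m\ge7$ vertices and at least $2m$ triangles. Moreover, it can be chosen so that, if $m=7$, the complex formed by its triangles has all $21$ edges and $b_1=2$.
\end{lemma}
\begin{proof}
Among the essential cycles contained in the given one, choose an inclusion-minimal cycle $z$. Let $Z$ be the complex formed by its triangles, and suppose that $Z$ has $m$ vertices, $e$ edges and $f$ triangles.

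If $z'$ were a nonzero cycle properly contained in $z$, then one of the smaller cycles $z'$ and $z+z'$ would be essential. Hence $b_2(Z)=1$ and $Z$ is connected. By \eqref{eq:rs} we have $b_1(Z)\ge r(Z)\ge2$, and so
\[
m-e+f=2-b_1(Z)\le0 .
\]
Every edge lies in at least two triangles, so $2e\le3f$. The two inequalities give $f\ge2m$ and $e\ge f+m\ge3m$. Since $e\le\binom m2$, we get $m\ge7$. If $m=7$, then $e=21$ and $f=14$, and therefore $b_1(Z)=2$.
\end{proof}

The next lemma isolates a subcomplex in which all cycles are essential.

\begin{lemma}\label{lem:core}
Suppose that $X$ has at most $13$ vertices and $s(X)\ge k\ge1$. Then $X$ contains a connected subcomplex $Y$, which is a union of triangles, with the following properties.
\begin{enumerate}
\item The $2$-cycles of $Y$ form a space of dimension $k$, and all nonzero ones are essential. In particular $s(Y)=k$.
\item Every triangle of $Y$ lies in some $2$-cycle of $Y$.
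\item If $Y$ has $n$ vertices, $e$ edges and $f$ triangles, then
\begin{equation}\label{eq:count}
f=e-n+1+k-b_1(Y)\qquad\text{and}\qquad 2^{k-1}f=\sum_{z\ne0}|z|,
\end{equation}
where the sum runs over the $2^k-1$ nonzero $2$-cycles of $Y$, and $|z|$ is the number of triangles in $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to the $2$-skeleton does not change $s$. Let $Y$ be an inclusion-minimal subcomplex of the $2$-skeleton with $s(Y)\ge k$. By minimality, $Y$ is a union of triangles and each of them lies in a cycle.

Deleting a triangle $t$ replaces the space of $2$-cycles by the hyperplane of cycles that avoid $t$. If $t$ belonged to an inessential cycle, this would not change the rank of the pairing with $\Lambda^2H$. So every nonzero cycle is essential. If the space of cycles had dimension greater than $k$, deleting any triangle would leave $s\ge k$. So its dimension is $k$.

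Every component of $Y$ contains an essential cycle, and hence at least seven vertices. Thus $Y$ is connected. The first identity in \eqref{eq:count} is the Euler--Poincar\'e formula. The second holds because every triangle lies in exactly half of the $2^k$ cycles.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:main}
Let $H\subseteq H^1(X)$ be an alternating subspace.
\begin{enumerate}
\item If $s(X)\ge2$, then $X$ has at least $9$ vertices.
\item If $s(X)\ge3$, then $X$ has at least $10$ vertices.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, suppose that $X$ has at most $8$ vertices, and take $Y$ from Lemma~\ref{lem:core} with $k=2$. By \eqref{eq:rs} we have $b_1(Y)\ge3$, so \eqref{eq:count} gives
\[
f\le e-n\le\binom n2-n\le20 .
\]
On the other hand, each of the three nonzero cycles has at least $14$ triangles by Lemma~\ref{lem:cycle}. Hence $2f\ge42$, a contradiction.

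For the second part, suppose that $X$ has at most $9$ vertices, and take $Y$ from Lemma~\ref{lem:core} with $k=3$. By the first part, its vertex set $V$ has exactly nine elements. We replace $H$ by its image in $H^1(Y)$. Then $b_1(Y)\ge\dim H\ge3$.

\begin{claim}\label{cl:seven}
If $W\subseteq V$ and $|W|\ge7$, then $r(Y[W])\ge3$.
\end{claim}
Let $K\subseteq H$ consist of the classes that vanish on $W$. Every class of $H$ vanishes on $V\setminus W$, because this set has at most two vertices. By Lemma~\ref{lem:split}, the product of a class from $K$ with any class from $H$ is zero. If $K$ had codimension at most two, all products would be multiples of a single one, contrary to $s(Y)=3$. This proves Claim~\ref{cl:seven}.

\begin{claim}\label{cl:tight}
No nonzero $2$-cycle of $Y$ has at most seven vertices. Moreover, $e=36$, $f=28$ and $H=H^1(Y)$ has dimension three.
\end{claim}
Suppose that there is such a cycle. By Lemma~\ref{lem:cycle}, there is a set $W$ of seven vertices such that $Y[W]$ contains a subcomplex with all $21$ edges and with $b_1=2$. Adding triangles cannot increase $b_1$, so $b_1(Y[W])\le2$. This contradicts Claim~\ref{cl:seven}.

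Applying Lemma~\ref{lem:cycle} again, we see that each of the seven nonzero cycles has at least $16$ triangles. Now \eqref{eq:count} yields
\[
28=\frac{7\cdot16}{4}\le f=e-5-b_1(Y)\le36-5-3=28 .
\]
So equality holds throughout, which proves Claim~\ref{cl:tight}.

\medskip
Thus any two vertices of $Y$ are adjacent. Since $s(Y)=3=\dim\Lambda^2H$, the product of any two independent classes of $H$ is nonzero.

\begin{claim}\label{cl:few}
Any seven vertices of $Y$ span at most $12$ triangles, and any six vertices span at most $7$ triangles.
\end{claim}
We first check that $r(Y[W])=3$ also when $|W|=6$. Suppose that a nonzero $x\in H$ vanishes on $W$. The three vertices of $V\setminus W$ induce a complex with $b_1\le1$, so the classes vanishing on them form a subspace of dimension at least two. This subspace contains a class $y$ independent of $x$. Lemma~\ref{lem:split} gives $xy=0$, a contradiction.

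Now let $|W|\in\{6,7\}$. The complex $Y[W]$ has a complete $1$-skeleton and no nonzero $2$-cycle. Hence its number of triangles equals
\[
\binom{|W|-1}{2}-b_1(Y[W])\le\binom{|W|-1}{2}-3 .
\]
This proves Claim~\ref{cl:few}.

\begin{claim}\label{cl:link}
The link of every vertex of $Y$ is a connected graph with eight vertices and at least nine edges.
\end{claim}
Let $L$ be the link of $v$, and put $Y'=Y[V\setminus\{v\}]$. As $Y'$ is connected and the star of $v$ is contractible, the Mayer--Vietoris sequence identifies $\widetilde H^0(L)$ with the kernel of $H^1(Y)\to H^1(Y')$. This kernel is zero by Claims~\ref{cl:seven} and~\ref{cl:tight}. So $L$ is connected.

Sending a $2$-cycle of $Y$ to the link of $v$ in that cycle defines a linear map to the cycle space of $L$. Its kernel is the space of $2$-cycles of $Y'$. All nonzero cycles are essential, so this kernel has dimension $s(Y')$. By the first part of the theorem, $s(Y')\le1$. Thus the cycle space of $L$ has dimension at least two, and $L$ has at least $7+2$ edges. This proves Claim~\ref{cl:link}.

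\medskip
Let $t_v$ and $t_{uv}$ be the numbers of triangles of $Y$ containing the vertex $v$ and the edge $uv$, respectively. Put
\[
\varepsilon_v=t_v-9,\qquad \sigma_{uv}=t_{uv}-2 .
\]
We have $\varepsilon_v\ge0$ by Claim~\ref{cl:link}. We also have $\sigma_{uv}\ge0$, since every edge lies in a triangle of some cycle. Double counting gives
\begin{equation}\label{eq:sums}
\sum_{v}\varepsilon_v=3\cdot28-81=3,\qquad
\sum_{u\ne v}\sigma_{uv}=2t_v-16=2+2\varepsilon_v\quad\text{for each }v .
\end{equation}
The number of triangles avoiding both $u$ and $v$ is $28-t_u-t_v+t_{uv}$. By Claim~\ref{cl:few} it is at most $12$, that is,
\begin{equation}\label{eq:pair}
\sigma_{uv}\le\varepsilon_u+\varepsilon_v .
\end{equation}

Let $P=\{v:\varepsilon_v>0\}$, so that $|P|\le3$. By \eqref{eq:pair}, every edge with $\sigma>0$ has an endpoint in $P$. We sum $\sigma$ over the edges between $P$ and $V\setminus P$, counting from each side with \eqref{eq:sums}, and obtain
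\[
2(9-|P|)\le 2|P|+6 .
\]
Hence $|P|=3$ and equality holds. It follows that $\varepsilon_p=1$ for all $p\in P$, and that $\sigma=0$ on the edges inside $P$.

Fix $p\in P$. By \eqref{eq:sums} and \eqref{eq:pair}, exactly four edges at $p$ have $\sigma>0$. Each of them has $\sigma=1$, and their other endpoints $q_1,\dots,q_4$ lie outside $P$. For $i\ne j$, let $\delta=1$ if $pq_iq_j$ is a triangle of $Y$, and $\delta=0$ otherwise. By inclusion--exclusion, the number of triangles avoiding $p$, $q_i$ and $q_j$ is
\[
28-(10+9+9)+(3+3+2)-\delta=8-\delta .
\]
Claim~\ref{cl:few} forces $\delta=1$. So $q_1,\dots,q_4$ are pairwise adjacent in the link of $p$. Each $q_i$ has degree $t_{pq_i}=3$ in this link, so these four vertices form a connected component of it. This contradicts Claim~\ref{cl:link} and completes the proof.
\end{proof}

\section{Tori and periodic colorings}\label{sec:tori}

We now carry out the deletion step and combine it with Theorem~\ref{thm:main}.

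\begin{theorem}\label{thm:torus}
Suppose that $\alpha_1,\dots,\alpha_d\in H^1(X)$ have zero squares and $\alpha_1\cdots\alpha_d\ne0$.
\begin{enumerate}
\item If $d=3$, then $X$ has at least $14$ vertices.
\item If $d\ge4$, then $X$ has at least $\binom{d+3}{2}$ vertices.
\end{enumerate}
\end{theorem}
\begin{proof}
The span $H$ of the classes $\alpha_i$ is alternating and has dimension $d$, and the map $\Lambda^dH\to H^d(X)$ is injective. We construct disjoint vertex sets $C_d,C_{d-1},\dots,C_3$ with $|C_j|=j+2$. They will have the property that the subspace $A_j\subseteq H$ of classes vanishing on $C_j$ has codimension at most one.

Suppose that $C_d,\dots,C_{j+1}$ have been chosen, and let $W$ be the set of the remaining vertices. Choose linearly independent classes $x_i\in A_i$ for $j<i\le d$, and extend them to a basis of $H$ by $y_1,\dots,y_j$. The product of this basis is nonzero. By Lemma~\ref{lem:split}, the class $y_1\cdots y_j$ does not vanish on $W$. Hence $X[W]$ contains a nonzero $j$-cycle, and in particular two $j$-simplices with a common face of dimension $j-1$. Let $C_j$ be the set of their $j+2$ vertices. The union of the two simplices is contractible and contains all but one of the possible edges on $C_j$. Therefore $b_1(X[C_j])\le1$, as required.

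Let $R$ be the set of vertices outside $C_3\cup\dots\cup C_d$. Let $B\subseteq\Lambda^{d-2}H$ be spanned by the products $x_3\wedge\dots\wedge x_d$ with $x_j\in A_j$. Suppose that the image of $\omega\in\Lambda^2H$ vanishes on $R$. Then Lemma~\ref{lem:split} gives $B\wedge\omega=0$ in $\Lambda^dH$. The pairing between $\Lambda^{d-2}H$ and $\Lambda^2H$ is perfect, so
\[
s(X[R])\ge\dim B .
\]

If $d=3$, then $B=A_3$ has dimension at least two. Theorem~\ref{thm:main} gives $|R|\ge9$, and $X$ has at least $5+9=14$ vertices.

If $d\ge4$, fix independent classes $x_j\in A_j$ for $5\le j\le d$, and let $\overline H$ be the four-dimensional quotient of $H$ by their span. The images of $A_3$ and $A_4$ in $\overline H$ have dimension at least three. So their intersection contains independent vectors $p$ and $q$, and the image of $A_4$ contains a vector $v$ outside the span of $p$ and $q$. Multiplication by $x_5\wedge\dots\wedge x_d$ embeds $\Lambda^2\overline H$ in $\Lambda^{d-2}H$. It sends the independent elements $p\wedge q$, $p\wedge v$ and $q\wedge v$ into $B$. Hence $\dim B\ge3$, and Theorem~\ref{thm:main} gives $|R|\ge10$. The number of vertices of $X$ is at least
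\[
10+\sum_{j=3}^d(j+2)=\binom{d+3}{2}. \qedhere
\]
\end{proof}

Together with the K\"uhnel--Lassmann triangulation of $T^3$, this gives the following improvement of Theorem~\ref{thm:AM}.

\begin{corollary}\label{cor:ct}\
\begin{enumerate}
\item We have $14\le\ct(T^3)\le15$.
\item For $d\ge4$ we have $\ct(T^d)\ge\binom{d+3}{2}$. In particular, every triangulation of $T^4$ has at least $21$ vertices.
\end{enumerate}
\end{corollary}

We turn to colorings. In the next statement the tiles need not be convex, connected or measurable, and distances may be measured in any norm.

\begin{corollary}\label{cor:color}
Let $\Lambda$ be a lattice of full rank in $\R^3$. Suppose that the $\Lambda$-translates of nonempty sets $T_1,\dots,T_k$ cover $\R^3$, and that
\[
\diam T_i<1<\dist(T_i,T_i+\lambda)\qquad\text{for all $i$ and all }\lambda\in\Lambda\setminus\{0\}.
\]
Then $k\ge14$.
\end{corollary}
\begin{proof}
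The sets $T_i$ are bounded and $\Lambda$ is discrete, so we can enlarge each $T_i$ to an open set $U_i$ satisfying the same inequalities. Let $X$ be the nerve of the cover of $\R^3/\Lambda$ by the images of $U_1,\dots,U_k$. It has $k$ vertices.

No $U_i$ meets two different translates of $U_j$. So for every oriented edge $ij$ of $X$ there is a unique $\lambda_{ij}\in\Lambda$ with $U_i\cap(U_j+\lambda_{ij})\ne\emptyset$. For a triangle $ijl$, a point of the triple intersection shows that $\lambda_{ij}+\lambda_{jl}=\lambda_{il}$. Thus $(\lambda_{ij})$ is a $\Lambda$-valued cocycle on $X$.

Each $U_i$ projects injectively to $\R^3/\Lambda$, and up to sign $(\lambda_{ij})$ is the transition cocycle of the covering $\R^3\to\R^3/\Lambda$ for these local sections. A partition of unity gives a map $\R^3/\Lambda\to X$, which therefore pulls the three coordinates of the cocycle back to a basis of $H^1(\R^3/\Lambda;\Z)$. The reductions of these coordinates modulo $2$ have zero squares and a nonzero product. Theorem~\ref{thm:torus} now applies.
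\end{proof}

\section{Upper bounds on the number of vertices}\label{sec:upper}

In this section we show that both bounds of Theorem~\ref{thm:main} are attained. Let $\Theta$ be the graph with two vertices joined by three edges $e_0,e_1,e_2$. It is homotopy equivalent to $S^1\vee S^1$.

\begin{proposition}\label{prop:examples}\
\begin{enumerate}
\item There is a triangulation $Y_9$ of $\Theta\times S^1$ with $9$ vertices.
\item There is a complex $Y_{10}$ with $10$ vertices that is homotopy equivalent to $T^3$ with one point removed.
\end{enumerate}
\end{proposition}
\begin{proof}
The vertices of $Y_9$ are $a_i,b_i,w_i$ for $i\in\Z_3$, and its $24$ triangles are listed in Table~\ref{tab:triangles}. The three columns $M_0,M_1,M_2$ are permuted cyclically by the map
\[
g\colon\quad a_i\mapsto a_{i+1},\qquad b_i\mapsto b_{i-1},\qquad w_i\mapsto w_{i+1}.
\]

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
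\hline
$M_0$ & $M_1$ & $M_2$\\
\hline
$w_0a_0a_1$ & $w_1a_1a_2$ & $w_2a_2a_0$\\
$w_0a_1a_2$ & $w_1a_2a_0$ & $w_2a_0a_1$\\
$w_0a_2b_2$ & $w_1a_0b_1$ & $w_2a_1b_0$\\
$w_0b_2b_1$ & $w_1b_1b_0$ & $w_2b_0b_2$\\
$w_0b_1b_0$ & $w_1b_0b_2$ & $w_2b_2b_1$\\
$w_0b_0a_0$ & $w_1b_2a_1$ & $w_2b_1a_2$\\
$a_2b_2b_0$ & $a_0b_1b_2$ & $a_1b_0b_1$\\
$a_2b_0a_0$ & $a_0b_2a_1$ & $a_1b_1a_2$\\
\hline
\end{tabular}
\caption{The triangles of $Y_9$.}
\label{tab:triangles}
\end{table}

The complex $M_0$ consists of the cone over the hexagon $a_0a_1a_2b_2b_1b_0$ and the quadrilateral $a_2a_0b_0b_2$, glued along the edges $a_0b_0$ and $a_2b_2$. It is an annulus bounded by the cycles $a_0a_1a_2$ and $b_0b_1b_2$. Choose coordinates $(u,t)\in[0,1]\times\R/\Z$ on $M_0$ such that:
\begin{itemize}
\item $a_i=(0,i/3)$ and $b_i=(1,i/3)$;
\item $t$ is linear on each boundary edge;
\item $t$ is constant on each of the edges $a_0b_0$ and $a_2b_2$.
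\end{itemize}

The edges that join the two boundary cycles are
\[
a_0b_0,\ a_2b_2,\ a_2b_0\ \text{ in }M_0,\qquad
a_1b_2,\ a_0b_1,\ a_0b_2\ \text{ in }M_1,\qquad
a_2b_1,\ a_1b_0,\ a_1b_1\ \text{ in }M_2 .
\]
These nine edges are distinct, so the three annuli meet only along their common boundary. For $k=0,1,2$, send the point $g^k(u,t)$ of $M_k$ to the pair consisting of the point with parameter $u$ on $e_k$ and the angle
\[
\theta=t+\frac{k}{3}-\frac{2ku}{3}\in\R/\Z .
\]
All three formulas give $\theta(a_i)=\theta(b_i)=i/3$, and they agree on both boundary cycles. They define a homeomorphism $Y_9\to\Theta\times S^1$, which proves the first part.

For the second part, consider the hexagon
\[
\gamma=a_0\,b_0\,a_1\,b_2\,a_2\,b_1 .
\]
Its edges are the images of $a_0b_0$ and $a_2b_2$ under the powers of $g$. With each $e_k$ directed from the $a$-cycle to the $b$-cycle, the projection of $\gamma$ to $\Theta$ is
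\[
e_0\,e_2^{-1}\,e_1\,e_0^{-1}\,e_2\,e_1^{-1}.
\]
After contracting $e_0$, this is the commutator of a free basis of $\pi_1(\Theta)$. Along each of the two edges of $\gamma$ in $M_k$, the angle $\theta$ changes by $-2k/3$ from the $a$-end to the $b$-end. These two edges are traversed in opposite directions, so $\gamma$ has winding number zero in the factor $S^1$.

Let $Y_{10}$ be obtained from $Y_9$ by adding the cone over $\gamma$ with a new apex. Up to homotopy equivalence, it is $(S^1\vee S^1)\times S^1$ with a disc attached along the commutator in the first factor. This is the $2$-skeleton of the standard cell structure of $T^3$, which is a deformation retract of the punctured torus.
\end{proof}

The upper and lower bounds now match. Let $F_2$ denote the free group of rank two.

\begin{corollary}\label{cor:exact}\
\begin{enumerate}
\item We have $\kappa(\Z^3)=\ct(T^3\setminus\{\mathrm{point}\})=10$.
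\item We have $\kappa(F_2\times\Z)=\ct\big((S^1\vee S^1)\times S^1\big)=9$.
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bounds follow from Proposition~\ref{prop:examples}. For the lower bounds, let $X$ be a connected complex whose fundamental group $G$ is $\Z^3$ or $F_2\times\Z$. The classifying map $X\to K(G,1)$ induces an isomorphism on $H^1$ and an injection on $H^2$, since $K(G,1)$ can be built from $X$ by attaching cells of dimension at least three.

Here $K(G,1)$ is $T^3$ or $(S^1\vee S^1)\times S^1$. In both cases $H^1$ is alternating and its products span $H^2$, which has dimension three in the first case and two in the second. Taking $H=H^1(X)$, we get $s(X)=3$ or $s(X)=2$, respectively. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Conclusions}

The problem of the smallest complex with fundamental group $\Z^d$ is now solved for $d=3$. For the covering type of $T^3$, and for the colorings in Corollary~\ref{cor:color}, a gap of one remains.

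Proposition~\ref{prop:examples} shows that this gap cannot be closed by improving Theorem~\ref{thm:main}. Nine vertices can carry the two products that survive the deletion of two adjacent tetrahedra. Likewise, ten vertices can carry the three products that survive the deletion of one tetrahedron. A proof of the bound $15$ would therefore have to use how the deleted vertices are attached to the rest of the complex. In view of Theorem~\ref{thm:LLN}, we expect that singular complexes give no advantage here.

\begin{conjecture}
The covering type of $T^3$ is $15$.
\end{conjecture}

Our bound for $d\ge4$ is only quadratic and is mainly of interest in low dimensions. Its proof uses just three of the products carried by the last remaining subcomplex. Determining the least number of vertices that can carry $k$ independent products for $k\ge4$ may improve it, and would also give lower bounds on $\kappa(\Z^4)$.

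\end{document}
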